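\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Rates without coercivity or convexity]{Convergence rates for noncoercive, nonconvex Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove algebraic convergence rates for discounted averages, long-time averages and periodic homogenization of first-order Hamilton--Jacobi equations which are neither coercive nor convex. The Hamiltonian stays at bounded distance from a positively homogeneous function $G(p)$, which may change sign. In every dimension, we obtain an algebraic rate from a Diophantine condition on the restrictions of $G$ to rational subspaces. The condition holds for almost every drift, and for the convex--concave eikonal Hamiltonian $|p'|-\gamma|p''|$ with almost every $\gamma$. When $p''$ is one-dimensional, the zero set of $G$ is the light cone of a quadratic form $Q$, and we determine the optimal exponent: the discounted averages converge at the rate $\lambda^{1/(2+\tau)}$, uniformly over the class, if and only if $|Q(k)|\geq c|k|^{-\tau}$ for all nonzero integer vectors $k$. The proof of this equivalence combines a double cone theorem for viscosity subsolutions with Khinchin's flatness theorem.
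\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long-time average of the solution of
\begin{equation}\label{ee}\tag{eHJ}
\left\{
\begin{aligned}
&u_t+H(x,Du)=0\quad\text{in }\T^n\times(0,+\infty),\\
&u(\cdot,0)=\varphi\in C(\T^n),
\end{aligned}
\right.
\end{equation}
and with the behavior, as $\lambda\to0^+$, of the solution $v_\lambda=v_\lambda(\cdot,P)$ of
\begin{equation}\label{de}\tag{dHJ}
\lambda v_\lambda+H(x,P+Dv_\lambda)=0\quad\text{in }\T^n.
\end{equation}
Here $n\geq2$, $\T^n=\R^n/\Z^n$ and $P\in\R^n$. Equations and differential inequalities are meant in the viscosity sense. If $H$ is coercive in $p$, then $\lambda v_\lambda$ converges to a constant $-\ol H(P)$ at the rate $O(\lambda)$. This fact underlies periodic homogenization \cite{LPV,E} and the error estimate $O(\ep^{1/3})$ of \cite{CI}, which improves to $O(\ep)$ for convex $H$ \cite{TY}.

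We drop both coercivity and convexity. Instead, we fix a Lipschitz function $G:\R^n\to\R$, positively homogeneous of degree one, and suppose that for some $\Lambda>0$:
\begin{itemize}
\item[(A1)] $|H(x,p)-H(y,q)|\leq\Lambda(|x-y|+|p-q|)$ for all $x,y,p,q$.
\item[(A2)] $|H(x,p)-G(p)|\leq\Lambda$ for all $x,p$.
\end{itemize}
The basic model is the convex--concave eikonal Hamiltonian
\begin{equation}\label{model}
H(x,p)=|p'|-\gamma|p''|-\ell(x),\qquad p=(p',p'')\in\R^{n_1}\times\R^{n_2},
\end{equation}
where $n_1+n_2=n$, $\gamma>0$ and $\ell$ is Lipschitz. It describes a zero-sum game in which two players move on their own tori, with maximal speeds $1$ and $\gamma$, and the running cost depends on both positions. Neither player controls the whole state, and the limit of $\lambda v_\lambda$ need not be constant.

\begin{defn}\label{def}
We call $G$ ergodic if, for every $H$ satisfying {\rm(A1)--(A2)} and every $P$, the functions $\lambda v_\lambda(\cdot,P)$ converge uniformly to a constant $-\ol H(P)$. We call $G$ ergodic of order $\theta\in(0,1)$ if, in addition,
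\[
\|\lambda v_\lambda(\cdot,0)+\ol H(0)\|_\infty\leq C\lambda^\theta\quad\text{for all }\lambda>0,
\]
with $C$ depending on $H$ only through $G$ and $\Lambda$.
\end{defn}

For convex equations with state-independent dynamics, Arisawa and Lions \cite{AL} related ergodicity to a nonresonance condition. Differential games, including \eqref{model}, are studied in \cite{AB1,AB2,Ba,BT}. These works derive ergodicity from controllability assumptions or from a special structure of the cost, and they give examples where it fails. Partially coercive equations are treated in \cite{Bar}, and a rate for the convex, noncoercive G-equation is proved in \cite{CNS}. The work closest to ours is that of Cardaliaguet \cite{C}. For noncoercive, nonconvex Hamiltonians on $\T^2$, he showed that the long-time average converges to a constant under nonresonance conditions, and he also studied the resonant case. His theorem is qualitative and is confined to the plane. We know of no earlier convergence rate for \eqref{model} with a general Lipschitz cost in dimension $n\geq3$. The purpose of this paper is to prove such rates.

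We begin by removing $H$ from the problem. For $\eta>0$, let $\omega(\eta)$ be the supremum of $\osc w$ over all $1$-Lipschitz functions $w$ on $\T^n$ such that
\begin{equation}\label{approx}
-\eta\leq G(Dw)\leq\eta.
\end{equation}
This means that $G(p)\leq\eta$ for $p\in D^+w(x)$ and $G(p)\geq-\eta$ for $p\in D^-w(x)$, for every $x$.

\begin{prop}\label{red}
\begin{itemize}
\item[(1)] If $\omega(\eta)\to0$ as $\eta\to0^+$, then $G$ is ergodic. Under {\rm(A1)--(A2)}, the function $\ol H$ is $\Lambda$-Lipschitz and
\begin{equation}\label{disc}
\|\lambda v_\lambda(\cdot,P)+\ol H(P)\|_\infty\leq\Lambda\,\omega\big(2(1+|P|)\lambda\big).
\end{equation}
\item[(2)] $G$ is ergodic of order $\theta$ if and only if $\sup_{\eta>0}\eta^{-\theta}\omega(\eta)<+\infty$.
\end{itemize}
\end{prop}

For $L\geq1$, let $\mathcal V_L$ be the set of nonzero subspaces of $\R^n$ spanned by integer vectors of length at most $L$. We write $\Pi_V$ for the orthogonal projection onto $V$. Our first theorem uses two conditions on $G$ near its zero set.
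\begin{itemize}
\item[(A3)] $G$ is of class $C^2$ in a neighborhood of $\{p\neq0:G(p)=0\}$.
\item[(A4)] There are $\kappa>0$ and $\tau\geq0$ with the following property. If $L\geq1$, $V\in\mathcal V_L$, and $p\in V$ is a unit vector with $|G(p)|\leq\kappa$, then $G$ is differentiable at $p$ and
\[
|\Pi_VDG(p)|\geq\kappa L^{-\tau}.
\]
\end{itemize}
For $V=\R k$, Euler's identity turns (A4) into a lower bound for $|G(\pm k)|/|k|$. For $V=\R^n$, it says that $DG$ does not vanish on the zero set. Subspaces of intermediate dimension first appear when $n=3$. A condition of a similar kind was used by Niederman \cite{N} in Nekhoroshev theory.

\begin{thm}\label{thm1}
Assume {\rm(A3)--(A4)}. Then $G$ is ergodic of order
\[
\theta=\frac1{(6n+4)(4\tau+10)^{n+1}}.
\]
\end{thm}

The hypotheses are satisfied for almost every parameter in natural families.

\begin{ex}\label{ex}
Conditions {\rm(A3)--(A4)} hold with any $\tau>n(n-1)$ in the following cases:
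\begin{itemize}
\item[(1)] $G(p)=G_0(p)+b\cdot p$ for almost every $b\in\R^n$, where $G_0\in C^2(\R^n\setminus\{0\})$ is any positively homogeneous function of degree one;
\item[(2)] $G(p)=|p'|-\gamma|p''|$ for almost every $\gamma>0$, where $n_1,n_2\geq1$ are arbitrary.
\end{itemize}
In case {\rm(2)}, they also hold with some finite $\tau$ for $\gamma=e$ and $\gamma=\pi$.
\end{ex}

When one player moves on a line, we can determine the rate exactly. Let $A:\R^n\to\R^{n-1}$ and $B:\R^n\to\R$ be linear maps such that $p\mapsto(Ap,Bp)$ is invertible, and put
\begin{equation}\label{lor}
G(p)=|Ap|-|Bp|,\qquad Q(p)=|Ap|^2-|Bp|^2.
\end{equation}
Every quadratic form of signature $(n-1,1)$ arises in this way. No condition on subspaces of intermediate dimension is needed in the next result.

\begin{thm}\label{thm2}
Let $G$ and $Q$ be given by \eqref{lor}.
\begin{itemize}
\item[(1)] $G$ is ergodic if and only if $Q(k)\neq0$ for every $k\in\Z^n\setminus\{0\}$.
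\item[(2)] Let $\tau\geq0$. Then $G$ is ergodic of order $\frac1{2+\tau}$ if and only if
\begin{equation}\label{dio}
\inf_{k\in\Z^n\setminus\{0\}}|k|^\tau|Q(k)|>0.
\end{equation}
\end{itemize}
\end{thm}

For \eqref{model} with $n_2=1$, this gives an exponent which does not deteriorate with the dimension.

\begin{cor}\label{cor}
Let $G(p)=|p'|-\gamma|p_n|$, where $p'\in\R^{n-1}$.
\begin{itemize}
\item[(1)] $G$ is ergodic whenever $\gamma^2$ is irrational. The converse holds if $n\geq5$.
\item[(2)] For almost every $\gamma$, $G$ is ergodic of every order $\theta<\frac13$. If $n\geq5$, then for almost every $\gamma$ it is not ergodic of order $\frac13$.
\item[(3)] If $n=3$ and $\gamma=\sqrt3$, then $G$ is ergodic of order $\frac12$.
\end{itemize}
\end{cor}

Finally, we transfer these rates to evolution equations. Given a bounded Lipschitz function $u_0$ on $\R^n$, let $u^\ep$ and $\ol u$ solve
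\begin{equation}\label{hom}
u^\ep_t+H\Big(\frac x\ep,Du^\ep\Big)=0,\qquad \ol u_t+\ol H(D\ol u)=0\qquad\text{in }\R^n\times(0,+\infty),
\end{equation}
both with initial value $u_0$.

\begin{thm}\label{thm3}
Assume {\rm(A1)--(A2)}, and let $G$ be ergodic of order $\theta$.
\begin{itemize}
\item[(1)] The solution of \eqref{ee} satisfies
\[
\Big\|\frac{u(\cdot,t)}t+\ol H(0)\Big\|_\infty\leq\frac{\|\varphi\|_\infty}t+Ct^{-\theta}\quad\text{for all }t>0.
\]
\item[(2)] For all $T>0$ and $\ep\in(0,1]$,
\[
\|u^\ep-\ol u\|_{L^\infty(\R^n\times[0,T])}\leq C(1+T)\,\ep^{\theta/(1+2\theta)}.
\]
\end{itemize}
The constants depend only on $G$, $\theta$, $\Lambda$ and, in {\rm(2)}, on $\Lip(u_0)$.
\end{thm}

Thus \eqref{model} homogenizes at an algebraic rate for almost every $\gamma$, for all $n_1,n_2$ and every Lipschitz cost. If $n_2=1$, the error is $O(\ep^\beta)$ for every $\beta<\frac15$.

The optimality in Theorem \ref{thm2} and Corollary \ref{cor} is in the sense of Definition \ref{def}, that is, over the whole class (A1)--(A2). A particular Hamiltonian may have a better rate. We do not claim that the exponents in Theorems \ref{thm1} and \ref{thm3} (2) are optimal, and we do not know whether Theorem \ref{thm2} extends to forms of other signatures.

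\subsection*{Notation}
Functions on $\T^n$ are identified with periodic functions on $\R^n$. We write $\osc w=\max w-\min w$, and $D^+w$, $D^-w$ for the super- and subdifferential. The segment joining $z_0$ and $z_1$ is $[z_0,z_1]$. The letters $C$ and $c$ denote positive constants which may change from line to line.

\subsection*{Organization}
Section \ref{Sec2} contains the tools we need from viscosity theory and the geometry of numbers. Proposition \ref{red}, Theorem \ref{thm1} and Example \ref{ex} are proved in Section \ref{Sec3}. Theorem \ref{thm2} and Corollary \ref{cor} are proved in Section \ref{Sec4}, and Theorem \ref{thm3} in Section \ref{Sec5}.

\section{Preliminaries}\label{Sec2}

Assume (A1)--(A2). Problems \eqref{ee} and \eqref{de} are well posed and satisfy the comparison principle. The same holds for \eqref{hom}, when $\ol H$ is Lipschitz, among functions which are bounded and uniformly continuous on finite time intervals; see \cite{BC}. Since $G(p)=\lim_{R\to\infty}H(x,Rp)/R$, the function $G$ is $\Lambda$-Lipschitz, and $|H(x,p)|\leq\Lambda(1+|p|)$. Comparing $v_\lambda$ with constants, with its translates, and with the solutions for other values of $P$, we obtain
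\begin{equation}\label{basic}
\begin{gathered}
|\lambda v_\lambda(x,P)|\leq\Lambda(1+|P|),\\
|\lambda v_\lambda(x,P)-\lambda v_\lambda(y,P')|\leq\Lambda(|x-y|+|P-P'|).
\end{gathered}
\end{equation}

The next result is the weak monotonicity theorem for differential inclusions, applied to the function $(z,t)\mapsto-w(z)-\eta t$.

\begin{lem}\cite[Chapter 4, Section 6]{CLSW}.\label{viab}
Let $w:\R^n\to\R$ be Lipschitz, and let $F\subset\R^n$ be nonempty, compact and convex. Suppose that $\max_{v\in F}v\cdot p\geq-\eta$ for all $z\in\R^n$ and $p\in D^+w(z)$. Then every $z$ is the initial point of a Lipschitz curve $X:[0,+\infty)\to\R^n$ with $\dot X\in F$ a.e. and
\[
w(X(t))\geq w(z)-\eta t\quad\text{for all }t\geq0.
\]
\end{lem}

We also need Khinchin's flatness theorem.

\begin{lem}\cite{KL}.\label{flat}
There is a constant $C_n$ with the following property. If a convex body $\mathcal D\subset\R^n$ is disjoint from a translate of a lattice $\Gamma$, then some nonzero vector $k$ of the dual lattice satisfies
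\[
\max_{z\in\mathcal D}k\cdot z-\min_{z\in\mathcal D}k\cdot z\leq C_n.
\]
\end{lem}

The last tool is a quantitative form of Kronecker's theorem. Statements of this type are classical, and we include the short Fourier proof.

\begin{lem}\label{kron}
There is $r_1=r_1(n)>0$ such that the following holds for $r\in(0,r_1]$, $T>0$ and $\xi,z\in\R^n$. Suppose that $k\cdot z=0$ for every $k\in\Z^n$ with $|k|\leq r^{-2}$ and $|k\cdot\xi|\leq r^{-n}/T$. Then there are $l\in\Z^n$ and $t\in[-T,T]$ with $|l-t\xi-z|\leq r$.
\end{lem}
\begin{proof}
Fix a smooth probability density $\phi$ supported in the ball of radius $1/2$, and set $\phi_r=r^{-n}\phi(\cdot/r)$. Let $\mu$ be the image on $\T^n$ of the uniform probability measure on $[0,T]$ under $t\mapsto t\xi$, and put $f=\mu*\phi_r$. If the conclusion fails, then $f$ and $f(\cdot+z)$ have disjoint supports. Since $\int f=1$, Parseval's identity gives
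\[
2\leq\|f-f(\cdot+z)\|_{L^2}^2=\sum_{k\in\Z^n}|1-e^{2\pi ik\cdot z}|^2\,|\hat\mu(k)|^2\,|\hat\phi(rk)|^2.
\]
If $|k|\leq r^{-2}$ and $k\cdot z\neq0$, then $|\hat\mu(k)|\leq(T|k\cdot\xi|)^{-1}\leq r^n$. These terms contribute at most $4r^{2n}\|\phi_r\|_{L^2}^2\leq Cr^n$. The terms with $|k|>r^{-2}$ contribute at most $C\sum_{|k|>r^{-2}}(r|k|)^{-4n}\leq Cr^{2n}$. This is impossible for small $r$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{Sec3}

We first justify the reduction to \eqref{approx}.

\medskip

\noindent{\bf Proof of Proposition \ref{red}.}
By \eqref{basic}, the function $w=\lambda v_\lambda(\cdot,P)/\Lambda$ is $1$-Lipschitz. We have
\[
|G(p)-H(x,P+p)|\leq\Lambda(1+|P|).
\]
Hence \eqref{de}, \eqref{basic} and the homogeneity of $G$ show that $w$ satisfies \eqref{approx} with $\eta=2(1+|P|)\lambda$. The range $I_\lambda=[a_\lambda,b_\lambda]$ of $-\lambda v_\lambda$ therefore has length at most $\Lambda\omega(\eta)$. Moreover,
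\begin{equation}\label{ab}
a_\lambda\leq H(x,P+Dv_\lambda)\leq b_\lambda.
\end{equation}
For any $\lambda,\mu>0$, the functions $v_\lambda-b_\lambda t$ and $v_\mu-a_\mu t$ are a subsolution and a supersolution of $U_t+H(x,P+DU)=0$. Comparing them and letting $t\to+\infty$, we find $a_\mu\leq b_\lambda$. So the intervals $I_\lambda$ have a common point $\ol H(P)$, which is unique if $\omega(0^+)=0$. This proves \eqref{disc}, and the Lipschitz bound for $\ol H$ follows from \eqref{basic}. We have obtained (1) and the ``if'' part of (2).

Conversely, let $G$ be ergodic of order $\theta$. Let $w$ be $1$-Lipschitz, satisfy \eqref{approx}, and vanish at $0$. The Hamiltonian
\[
H(x,p)=\operatorname{sgn}(G(p))\max\{|G(p)|-1,0\}-w(x)
\]
satisfies (A1)--(A2) with $\Lambda=\Lip(G)+1+\sqrt n$. For $\lambda=\eta$ and $P=0$, the solution of \eqref{de} is $w/\eta$. Thus $\osc w\leq2C\eta^\theta$, with $C$ independent of $w$ and $\eta$.\qed

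\medskip

We now assume (A3). By compactness, there are $r_0\in(0,1/2]$ and $K\geq1$ such that, for every unit vector $\nu$ with $|G(\nu)|\leq r_0$,
\begin{equation}\label{C2}
G\text{ is }C^2\text{ and }|D^2G|\leq K\quad\text{on }\{p:|p-\nu|\leq r_0\}.
\end{equation}

The following lemma is the analytic part of the proof. We bring two translates of $w$ into contact, and show that the contact almost persists along a long straight line. This is a quantitative version of the propagation of maxima; compare \cite{BD}. It forces the near-returns of the line to be almost orthogonal to the contact normal.

\begin{lem}\label{contact}
Let $w$ be a nonconstant $1$-Lipschitz function on $\T^n$ satisfying \eqref{approx}, and put $a=\osc w/\sqrt n$. Let $T\geq1$ satisfy $12\sqrt{\eta T}\leq r_0a$. Then there is a unit vector $\nu$ with $|G(\nu)|\leq\eta/a\leq r_0$ such that, for $\xi=DG(\nu)$,
\begin{equation}\label{return}
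a\,|\nu\cdot(l-t\xi)|\leq|l-t\xi|^2+\frac{C_1}a\sqrt{\eta T^3}
\quad\text{for all }l\in\Z^n,\ |t|\leq T.
\end{equation}
The constant $C_1$ depends only on $n$ and $K$.
\end{lem}
\begin{proof}
Write $\delta=\osc w$. The diameter of $\T^n$ is $\sqrt n/2$, so $a\leq1/2$.

\medskip

\noindent{\bf Step 1.} The function $w(y)-w(x)-a|y-x|$ attains its maximum over $\R^n\times\R^n$ at some $(x_0,y_0)$. The maximum is at least $\delta-a\sqrt n/2=\delta/2$. Hence $z_0=y_0-x_0$ satisfies $|z_0|\geq\delta/2$. Put $\nu=z_0/|z_0|$ and
\[
f(y)=w(y_0+y)-w(y_0),\qquad g(x)=w(x_0+x)-w(x_0).
\]
Since $|z_0+h|\leq|z_0|+\nu\cdot h+|h|^2/(2|z_0|)$ and $a\leq2|z_0|$, we get
\begin{equation}\label{touch}
f(y)-g(x)\leq a\nu\cdot(y-x)+|y-x|^2\quad\text{for all }x,y\in\R^n.
\end{equation}
In particular,
\begin{equation}\label{touch2}
f(h)\leq a\nu\cdot h+|h|^2,\qquad g(h)\geq a\nu\cdot h-|h|^2\quad\text{for all }h\in\R^n.
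\end{equation}
Thus $a\nu\in D^+f(0)\cap D^-g(0)$, and $|G(\nu)|\leq\eta/a\leq r_0$.

\medskip

\noindent{\bf Step 2.} Set $\tilde g=g+g^2/(4\delta)$. The derivative of $s\mapsto s+s^2/(4\delta)$ lies in $[1/2,3/2]$ for $|s|\leq\delta$. By homogeneity, $G(D\tilde g)\geq-2\eta$. Put
\[
\rho=2\sqrt{\eta T},\qquad \beta=\frac a{50KT}.
\]
Fix $S\in[0,T]$, and define on $\R^n\times\R^n\times[0,S]$
\[
\Psi(x,y,t)=f(y)-\tilde g(x)-a\nu\cdot(y-x)-2|y-x|^2-\beta^2|x+t\xi|^2+4\eta t.
\]
By \eqref{touch},
\[
\Psi(x,y,t)\leq\rho^2-|y-x|^2-\frac{g(x)^2}{4\delta}-\beta^2|x+t\xi|^2.
\]
So $\Psi$ has a maximum point $(x,y,t)$. Since $\Psi(0,0,0)=0$, this point satisfies
\begin{equation}\label{small}
|y-x|\leq\rho,\qquad|g(x)|\leq2\sqrt\delta\,\rho,\qquad|x+t\xi|\leq\rho/\beta.
\end{equation}

We claim that $t=S$. Let $p=a\nu+4(y-x)$ and $q=2\beta^2(x+t\xi)$. Then $p\in D^+f(y)$ and $p-q\in D^-\tilde g(x)$, whence
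\[
G(p)-G(p-q)\leq3\eta.
\]
By \eqref{small}, $|q|\leq2\beta\rho$, and the segment $[p-q,p]$ lies within distance $6\rho\leq r_0a$ of $a\nu$. By \eqref{C2} and homogeneity, $|DG-\xi|\leq6K\rho/a$ on this segment. Therefore
\[
\xi\cdot q\leq3\eta+\frac{12K\beta\rho^2}a=3\eta+\frac{48}{50}\eta<4\eta.
\]
This says that $\partial_t\Psi(x,y,t)>0$, which proves the claim.

\medskip

\noindent{\bf Step 3.} The inequality $\Psi(x,y,S)\geq0$ gives $f(y)\geq g(x)-\rho-\rho^2$. Since $\rho\leq1$ and $f,g$ are $1$-Lipschitz, \eqref{small} yields
\[
g(-S\xi)\leq\frac{C\rho T}a,\qquad f(-S\xi)\geq-\frac{C\rho T}a.
\]
The functions $f$ and $g$ are periodic. Taking $h=l-S\xi$ in \eqref{touch2}, we obtain \eqref{return} at time $S$. Negative times follow on replacing $(l,S)$ by $(-l,-S)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
Let $w$ be nonconstant, $1$-Lipschitz and satisfy \eqref{approx}, and put $a=\osc w/\sqrt n$. Define
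\[
m=4\tau+10,\qquad L_0=\frac{C_*}a,\qquad L_{j+1}=L_j^m,\qquad R=L_{n+1},\qquad T=R^{2n},
\]
where $C_*\geq\max\{16,n,C_1\}$ is a large constant depending only on $n$, $G$ and $\kappa$. We shall prove that
\begin{equation}\label{goal}
\eta>R^{-(6n+4)}.
\end{equation}
The right-hand side equals $(a/C_*)^{1/\theta}$. Hence \eqref{goal} gives $\omega(\eta)\leq\sqrt n\,C_*\eta^\theta$, and Proposition \ref{red} completes the proof.

Suppose that \eqref{goal} fails. Then $\sqrt{\eta T^3}\leq R^{-2}$. For large $C_*$, Lemma \ref{contact} applies and provides $\nu$ and $\xi$ with $|G(\nu)|\leq\min\{r_0,\kappa/2\}$ and
\begin{equation}\label{return2}
a\,|\nu\cdot(l-t\xi)|\leq|l-t\xi|^2+R^{-1}\quad\text{for all }l\in\Z^n,\ |t|\leq T.
\end{equation}

\medskip

\noindent{\bf Step 1.} We select a scale by the pigeonhole argument customary in quantitative equidistribution; compare \cite{GT}. For $0\leq j\leq n+1$, let
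\[
V_j=\operatorname{span}\{k\in\Z^n:\ |k|\leq L_j,\ |k\cdot\xi|\leq R^{-n}\}.
\]
These $n+2$ subspaces increase, so $V_j=V_{j+1}$ for some $j\leq n$. Put $V=V_j$ and $L=L_j$. Note that $L^m\leq R$.

\medskip

\noindent{\bf Step 2.} We show that
\begin{equation}\label{far}
\dist(\nu,V)\geq L^{-\tau-1}.
\end{equation}
This is clear if $V=\{0\}$. Otherwise, choose a basis $k_1,\dots,k_d$ of $V$ among the vectors defining $V_j$. Its Gram determinant is a positive integer, so the vectors of the dual basis of $V$ have length at most $L^{d-1}$. Consequently,
\[
|\Pi_V\xi|\leq nL^{n-1}R^{-n}\leq L^{-\tau-1}.
\]
If \eqref{far} fails, then $p=\Pi_V\nu/|\Pi_V\nu|$ satisfies $|p-\nu|\leq2L^{-\tau-1}$. For large $C_*$, we deduce $|G(p)|\leq\kappa$ and, by \eqref{C2},
\[
|\Pi_VDG(p)|\leq(1+2K)L^{-\tau-1}<\kappa L^{-\tau}.
\]
This contradicts (A4).

\medskip

\noindent{\bf Step 3.} Put $r=L^{-2\tau-5}$, so that $r^{-2}=L_{j+1}\leq R$. By \eqref{far}, there is $z\in V^\perp$ with
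\[
|z|=L^{-\tau-3},\qquad\nu\cdot z\geq L^{-2\tau-4}=Lr.
\]
Since $r^{-n}/T\leq R^{-n}$, every integer vector $k$ with $|k|\leq r^{-2}$ and $|k\cdot\xi|\leq r^{-n}/T$ belongs to $V_{j+1}=V$, and so is orthogonal to $z$. For large $C_*$, Lemma \ref{kron} gives a vector $h=l-t\xi$ with $l\in\Z^n$, $|t|\leq T$ and $|h-z|\leq r$. Using $a\geq1/L$ and $L\geq16$, we find
\[
a\,\nu\cdot h\geq\frac{(L-1)r}L\geq\frac r2,\qquad|h|^2\leq4|z|^2=\frac{4r}L\leq\frac r4.
\]
Now \eqref{return2} gives $r\leq4/R$. This is impossible, because $r\geq R^{-1/2}$ and $R>16$.\qed

\medskip

\noindent{\bf Proof of Example \ref{ex}.}
Condition (A3) is immediate in both cases. Every proper subspace in $\mathcal V_L$ is spanned by at most $n-1$ integer vectors of length at most $L$. Hence $\#\mathcal V_L\leq CL^{n(n-1)}$. Fix $\tau>n(n-1)$.

(1) If $\dim V=d$, the set
\[
\Sigma_V=\{-\Pi_VDG_0(p):\ p\in V,\ |p|=1\}\subset V
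\]
is a Lipschitz image of a $(d-1)$-sphere, with a Lipschitz constant independent of $V$. For $s\leq1$, it is covered by $Cs^{1-d}$ balls of radius $s$. So the vectors $b$ in a fixed ball with $\dist(\Pi_Vb,\Sigma_V)\leq s$ form a set of measure at most $Cs$. Take $s=L^{-\tau}$, sum over $V\in\mathcal V_L$, and apply the Borel--Cantelli lemma along $L=2^i$. Since $\mathcal V_L$ increases with $L$, for almost every $b$ there is $\kappa>0$ such that $\dist(\Pi_Vb,\Sigma_V)\geq\kappa L^{-\tau}$ for all $L\geq1$ and $V\in\mathcal V_L$. This implies (A4).

(2) Put $Q(p)=|p'|^2-\gamma^2|p''|^2=G(p)(|p'|+\gamma|p''|)$. Let $p\in V$ be a unit vector with $|G(p)|$ so small that $p'$ and $p''$ are nonzero. Euler's identity gives $|G(p)|\leq|\Pi_VDG(p)|$, and therefore
\[
|\Pi_VDQ(p)|\leq C|\Pi_VDG(p)|.
\]
Let $\mu=(1+\gamma^2)^{-1}$, and let $M_V$ be the symmetric operator $p\mapsto\Pi_V(0,p'')$ on $V$. Its eigenvalues $\mu_1,\dots,\mu_d$ lie in $[0,1]$ and do not depend on $\gamma$. We have
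\[
\Pi_VDQ(p)=2(1+\gamma^2)(\mu p-M_Vp).
\]
Thus (A4) follows from the bound $\min_i|\mu-\mu_i|\geq cL^{-\tau}$ for $V\in\mathcal V_L$. As in (1), this bound holds for almost every $\mu$.

Finally, let $k_1,\dots,k_d$ be a basis of $V$ consisting of integer vectors of length at most $L$. Then
\[
f(\gamma):=\det\big(k_i'\cdot k_j'-\gamma^2k_i''\cdot k_j''\big)=(1+\gamma^2)^d\det(k_i\cdot k_j)\prod_{i=1}^d(\mu-\mu_i).
\]
Hence $\min_i|\mu-\mu_i|\geq cL^{-2n}|f(\gamma)|$. Here $f$ is an integer polynomial of degree at most $2n$ and height at most $CL^{2n}$, and it does not vanish at $\sqrt{-1}$. Mahler's transcendence measures for $e$ and $\pi$ (see \cite[Chapter 3]{Bu}) bound the modulus of a nonzero integer polynomial of bounded degree at these numbers from below by a constant times a fixed negative power of its height. This proves the last assertion.\qed

\section{Proof of Theorem \ref{thm2}}\label{Sec4}

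Let $G$ be given by \eqref{lor}, and write $Mp=(Ap,Bp)$. Let $w$ be a $1$-Lipschitz function on $\T^n$ satisfying \eqref{approx}. The function $W(z)=w(M^Tz)$, where $z=(x,y)\in\R^{n-1}\times\R$, satisfies
\begin{equation}\label{wave}
-\eta\leq|D_xW|-|\partial_yW|\leq\eta.
\end{equation}
It is $\|M\|$-Lipschitz, and it is periodic with respect to $\Gamma=(M^T)^{-1}\Z^n$, whose dual lattice is $M\Z^n$. We use the notation
\[
\mathcal C=\{(x,y):|x|\leq y\},\qquad\mathcal B=\{(x,1):|x|\leq1\},
\]
and write $z_0\preceq z_1$ if $z_1-z_0\in\mathcal C$. In this case, $h(z_0,z_1)$ denotes the last coordinate of $z_1-z_0$, and
\[
m(z_0,z_1)=\max_{[z_0,z_1]}W.
\]

The next lemma is an analogue, for viscosity subsolutions, of Borchers' double cone theorem in quantum field theory \cite{Bo}. It spreads an upper bound from a broken causal line to its chord, and from a chord to its double cone.

\begin{lem}\label{cone}
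If $z_0\preceq z\preceq z_1$, then
\begin{align}
m(z_0,z_1)&\leq\max\{m(z_0,z),m(z,z_1)\}+\eta h(z_0,z_1),\label{chord}\\
W(z)&\leq m(z_0,z_1)+\eta h(z_0,z_1).\label{diamond}
\end{align}
\end{lem}
\begin{proof}
Let $v,v'\in\mathcal B$, and let $(p,q)$ be a supergradient of $W$ at some point. By \eqref{wave}, $|q|-|p|\geq-\eta$. If $q\geq0$, then $v\cdot(p,q)\geq-\eta$. If $q\leq0$, then $-v'\cdot(p,q)\geq-\eta$. So Lemma \ref{viab} applies with $F=[v,-v']$. For each $\zeta\in\R^n$, it gives continuous nondecreasing functions $\alpha,\beta\geq0$ with $\alpha(t)+\beta(t)=t$ and
\begin{equation}\label{slide}
W\big(\zeta+\alpha(t)v-\beta(t)v'\big)\geq W(\zeta)-\eta t\quad\text{for all }t\geq0.
\end{equation}

We may suppose that $z\neq z_0,z_1$. Write $z-z_0=av_0$ and $z_1-z=bv_1$, where $a,b>0$ and $v_0,v_1\in\mathcal B$. Then $h(z_0,z_1)=a+b$.

Any $\zeta\in[z_0,z_1]$ has the form $z-\alpha_0v_0+\beta_0v_1$ with $\alpha_0\in[0,a]$ and $\beta_0\in[0,b]$. Apply \eqref{slide} with $(v,v')=(v_0,v_1)$, and stop at the first time when $\alpha=\alpha_0$ or $\beta=\beta_0$. This time is at most $a+b$, and the curve is then on $[z,z_1]$ or on $[z_0,z]$. This proves \eqref{chord}.

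Next, apply \eqref{slide} with $\zeta=z$ and $(v,v')=(v_1,v_0)$, and stop when $\alpha/b+\beta/a=1$. This time is also at most $a+b$. The curve is then at
\[
z+\frac\alpha b(z_1-z)+\frac\beta a(z_0-z)\in[z_0,z_1],
\]
which proves \eqref{diamond}.
\end{proof}

\begin{lem}\label{short}
Suppose that $\eta\leq1$ and $\delta=\osc w>0$. Then there is $k\in\Z^n\setminus\{0\}$ with
\[
|k|\leq\frac C\delta,\qquad|Q(k)|\leq\frac{C\eta}{\delta^2},
\]
where $C$ depends only on $n$ and $M$.
\end{lem}
\begin{proof}
We normalize $\min W=0$ and $\max W=\delta$, and put
\[
T=\frac\delta{16\eta},\qquad s=\frac\delta{4(\|M\|+1)}.
\]

\noindent{\bf Step 1.} If $(p,q)$ is a supergradient of $-W$, the left inequality in \eqref{wave} gives
\[
\max_{v\in\mathcal B}v\cdot(p,q)=|p|+q\geq-\eta.
\]
Apply Lemma \ref{viab} to $-W$, starting from a minimum point of $W$. We obtain a curve $X$ with $\dot X\in\mathcal B$ a.e. and $W(X(t))\leq\eta T$ on $[0,T]$. Let
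\[
m_j=\max_{0\leq i<2^j}m\big(X(i2^{-j}T),X((i+1)2^{-j}T)\big).
\]
By \eqref{chord}, $m_j\leq m_{j+1}+2^{-j}\eta T$. Since $W$ is Lipschitz, $\limsup_jm_j\leq\eta T$. Hence $m_0\leq3\eta T$.

\medskip

\noindent{\bf Step 2.} Put $z_0=X(0)$ and $z_1=X(T)+(0,s)$. Then $m(z_0,z_1)\leq3\eta T+\|M\|s$. By \eqref{diamond}, on the double cone $\mathcal D=\{z:z_0\preceq z\preceq z_1\}$ we have
\[
W\leq3\eta T+\|M\|s+\eta(T+s)\leq\frac\delta2.
\]
Thus $\mathcal D$ is disjoint from the $\Gamma$-orbit of a maximum point of $W$.

We can write $z_1-z_0=(x,T+s)$ with $|x|\leq T$. It follows that the compact convex set $\mathcal D$ contains the ball of radius $s/4$ centered at $(z_0+z_1)/2$. By Lemma \ref{flat}, there is $k\in\Z^n\setminus\{0\}$ such that the oscillation of $z\mapsto Mk\cdot z$ on $\mathcal D$ is at most $C_n$. In particular, $|Mk|\leq2C_n/s$, which is the first estimate.

\medskip

\noindent{\bf Step 3.} Let $\varrho>0$ be defined by $\varrho^2=(T+s)^2-|x|^2$, so that $\varrho^2\geq2Ts$. A Lorentz transformation preserving $\mathcal C$ sends $z_1-z_0$ to $(0,\varrho)$. It sends $\mathcal D$ to a translate of
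\[
\{(x',y'):|x'|+|y'|\leq\varrho/2\}.
\]
In the new coordinates, the covector $Mk$ has components $(p,q)$ with $|p|^2-q^2=Q(k)$. Its oscillation on the double cone is $\varrho\max\{|p|,|q|\}$. Therefore
\[
|Q(k)|\leq\max\{|p|^2,q^2\}\leq\frac{C_n^2}{2Ts}\leq\frac{C\eta}{\delta^2}.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
For $k\in\Z^n\setminus\{0\}$, let
\[
w_k(x)=\frac{\cos(2\pi k\cdot x)}{2\pi|k|}.
\]
This function is smooth and $1$-Lipschitz, and its oscillation is $1/(\pi|k|)$. Since $G$ is even, $|G(Dw_k)|\leq|G(k)|/|k|$.

(1) Suppose that $Q$ has no nontrivial integer zero, and fix $\delta_0>0$. Only finitely many integer vectors satisfy $|k|\leq C/\delta_0$. Hence Lemma \ref{short} gives $\omega(\eta)\leq\delta_0$ for small $\eta$, and $G$ is ergodic by Proposition \ref{red}. Conversely, if $Q(k)=0$, take $H(x,p)=G(p)-w_k(x)$. Then $\lambda v_\lambda(\cdot,0)=w_k$ for every $\lambda$, so $G$ is not ergodic.

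(2) Assume \eqref{dio}. In the setting of Lemma \ref{short}, we obtain
\[
c\,\delta^\tau\leq|Q(k)|\leq C\eta\,\delta^{-2}.
\]
Thus $\omega(\eta)\leq C\eta^{1/(2+\tau)}$ for $\eta\leq1$. The same bound holds for $\eta>1$, since $\omega\leq\sqrt n/2$. Proposition \ref{red} shows that $G$ is ergodic of order $1/(2+\tau)$.

Conversely, suppose that $G$ is ergodic of this order. By (1), $G(k)\neq0$ for $k\neq0$. Proposition \ref{red} gives
\[
\frac1{\pi|k|}\leq\omega\Big(\frac{|G(k)|}{|k|}\Big)\leq C\Big(\frac{|G(k)|}{|k|}\Big)^{1/(2+\tau)}.
\]
Hence $|G(k)|\geq c|k|^{-1-\tau}$. Since $|Q(k)|=|G(k)|(|Ak|+|Bk|)\geq c|k||G(k)|$, we arrive at \eqref{dio}.\qed

\subsection{Proof of Corollary \ref{cor}}
Here $Q(k)=|k'|^2-\gamma^2k_n^2$. If $\gamma^2$ is irrational, $Q$ has no nontrivial integer zero. If $\gamma^2=a/b$ with positive integers $a,b$ and $n\geq5$, take $k_n=b$ and write $ab$ as a sum of four squares. This proves (1). Assertion (3) holds because $k_1^2+k_2^2-3k_3^2$ is a nonzero integer for $k\neq0$, as one sees by descent modulo $3$.

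Let $\tau>1$. By the Borel--Cantelli lemma, almost every $\gamma$ satisfies
\[
\dist(\gamma^2j^2,\Z)\geq c\,j^{-\tau}\quad\text{for all integers }j\geq1,
\]
with some $c>0$. This implies \eqref{dio}, and the first half of (2) follows.

For the second half, we use the theorem of Duffin and Schaeffer \cite{DS}. Let $\phi$ be Euler's function, and let $\psi\geq0$ satisfy
\[
\sum_q\psi(q)=+\infty,\qquad\limsup_{N\to\infty}\frac{\sum_{q\leq N}\psi(q)\phi(q)/q}{\sum_{q\leq N}\psi(q)}>0.
\]
Then, for almost every $\alpha$, the inequality $\dist(q\alpha,\Z)<\psi(q)$ has infinitely many solutions. Take $\psi(j^2)=1/(j\log j)$ for $j\geq3$, and $\psi=0$ elsewhere. The hypotheses hold because $\phi(j^2)/j^2=\phi(j)/j$ has mean value $6/\pi^2$. So, for almost every $\gamma$, there are infinitely many $j$ such that $\gamma^2j^2$ lies within $1/(j\log j)$ of a positive integer. Writing this integer as a sum of four squares, we get $k$ with $|k|\leq Cj$ and $|k||Q(k)|\leq C/\log j$. Thus \eqref{dio} fails for $\tau=1$.\qed

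\section{Proof of Theorem \ref{thm3}}\label{Sec5}

By Proposition \ref{red},
\begin{equation}\label{rateP}
\|\lambda v_\lambda(\cdot,P)+\ol H(P)\|_\infty\leq C(1+|P|)^\theta\lambda^\theta.
\end{equation}

\noindent{\bf Proof of (1).} Take $P=0$. By \eqref{ab} and comparison,
\[
-\|\varphi\|_\infty-\osc v_\lambda-b_\lambda t\leq u(x,t)\leq\|\varphi\|_\infty+\osc v_\lambda-a_\lambda t.
\]
Choose $\lambda=1/t$. Then $\osc v_\lambda=t(b_\lambda-a_\lambda)$, and (1) follows from \eqref{rateP}.\qed

\medskip

For (2), we adapt the argument of Capuzzo-Dolcetta and Ishii \cite{CI}, taking care not to use a gradient bound for $u^\ep$. We need two elementary facts.

\begin{lem}\label{calc}
\begin{itemize}
\item[(1)] Let $\chi\in C(\R^n)$ satisfy $H(x/\ep,D\chi)\geq c_0$ for some $c_0\in\R$. Then $f=u^\ep-\chi$ satisfies $f_t+c_0-\Lambda|Df|\leq0$.
\item[(2)] Let $f$ be a continuous subsolution of $f_t+F(Df)\leq0$, with $F$ continuous. If $\psi\in C^1$, $\zeta\geq0$, and $f-\psi-\zeta|x-\hat x|$ has a local maximum at $(\hat x,\hat t)$, then $\psi_t+F(D\psi+q)\leq0$ at $(\hat x,\hat t)$ for some $|q|\leq\zeta$. The symmetric statement holds for supersolutions.
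\end{itemize}
\end{lem}
\begin{proof}
(1) Near a strict local maximum of $f-\psi$, maximize
\[
u^\ep(x,t)-\chi(y)-\psi(x,t)-j|x-y|^2.
\]
Subtracting the two viscosity inequalities and using (A1), we get $\psi_t+c_0\leq\Lambda|D\psi|+\Lambda|x-y|/\ep$. Let $j\to\infty$.

(2) We may assume that the maximum is strict. Replace $|x-\hat x|$ by $(|x-\hat x|^2+j^{-2})^{1/2}$, whose gradient has norm at most $1$, and pass to a subsequential limit.
\end{proof}

\noindent{\bf Proof of (2).} Put $N_0=\Lip(u_0)$ and $N_1=\Lambda(1+N_0)$. By comparison, $\ol u$ is $N_0$-Lipschitz in $x$ and $N_1$-Lipschitz in $t$, and $|u^\ep(x,t)-u_0(x)|\leq N_1t$. Choose
\[
\lambda=\ep^{1/(1+2\theta)},\qquad\sigma=\lambda^\theta,\qquad\zeta=\frac{\Lambda\ep}{\lambda\sigma}=\Lambda\sigma.
\]
By \eqref{basic}, the function $h\mapsto\ep v_\lambda(x/\ep,h/\sigma)$ is $\zeta$-Lipschitz, and its modulus is at most $\zeta(\sigma+|h|)$.

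\medskip

\noindent{\bf Step 1.} For $\alpha\in(0,\sigma)$ and a constant $C_2$ to be chosen, define on $\R^{2n}\times[0,T]^2$
\begin{align*}
\Phi(x,y,t,s)={}&u^\ep(x,t)-\ol u(y,s)-\ep v_\lambda\Big(\frac x\ep,\frac{x-y}\sigma\Big)\\
&-\frac{|x-y|^2+|t-s|^2}{2\sigma}-C_2\sigma t-\alpha\sqrt{1+|x|^2}.
\end{align*}
This function has a maximum point $(\hat x,\hat y,\hat t,\hat s)$. Set $P=(\hat x-\hat y)/\sigma$. Comparing the maximum with the values at $y=\hat x$ and at $s=\hat t$, we find
\begin{equation}\label{bounds}
|P|\leq2(N_0+\Lambda),\qquad|\hat t-\hat s|\leq2N_1\sigma.
\end{equation}

\medskip

\noindent{\bf Step 2.} Suppose that $\hat t,\hat s>0$. As usual, the viscosity inequalities remain valid at extrema attained at the final time $T$. By \eqref{rateP} and \eqref{bounds}, the function $\chi(x)=P\cdot x+\ep v_\lambda(x/\ep,P)$ satisfies $H(x/\ep,D\chi)\geq\ol H(P)-C\sigma$. The $\zeta$-Lipschitz bound above shows that
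\[
u^\ep(x,t)-\chi(x)+P\cdot x-\frac{|x-\hat y|^2+|t-\hat s|^2}{2\sigma}-C_2\sigma t-\alpha\sqrt{1+|x|^2}-\zeta|x-\hat x|
\]
has a maximum at $(\hat x,\hat t)$. Both parts of Lemma \ref{calc} together give
\[
\frac{\hat t-\hat s}\sigma+C_2\sigma+\ol H(P)\leq C\sigma+\Lambda(\alpha+\zeta).
\]
Similarly,
\[
\ol u(y,s)+\frac{|\hat x-y|^2+|\hat t-s|^2}{2\sigma}+\zeta|y-\hat y|
\]
has a minimum at $(\hat y,\hat s)$. Since $\ol H$ is $\Lambda$-Lipschitz, Lemma \ref{calc} (2) gives
\[
\frac{\hat t-\hat s}\sigma+\ol H(P)\geq-\Lambda\zeta.
\]
Subtracting, we get $C_2\leq C+\Lambda+2\Lambda^2$, where $C$ does not depend on $C_2$. We fix a larger value of $C_2$. Then $\hat t=0$ or $\hat s=0$.

\medskip

\noindent{\bf Step 3.} By \eqref{bounds}, we now have $\hat t+\hat s\leq2N_1\sigma$, and therefore
\[
\max\Phi\leq N_1(\hat t+\hat s)+N_0\sigma|P|+\zeta\sigma(1+|P|)\leq C\sigma.
\]
Evaluating $\Phi$ at $(x,x,t,t)$ and letting $\alpha\to0$, we obtain $u^\ep-\ol u\leq C(1+T)\sigma$.

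The opposite bound follows by applying the same argument to $-u^\ep$ and $-\ol u$. Their Hamiltonians are $-H(x,-p)$ and $-\ol H(-p)$, and the corresponding discounted solutions $-v_\lambda(\cdot,-P)$ again satisfy \eqref{basic} and \eqref{rateP}. Since $\sigma=\ep^{\theta/(1+2\theta)}$, this proves (2).\qed

\end{document}
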